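\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{A one-page proof of the structure theorem for order zero maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Winter and Zacharias proved that a completely positive order zero map between $C^*$-algebras is a $*$-homomorphism multiplied by a commuting positive element. We give a short elementary proof of the full theorem. The $*$-homomorphism is a limit of averages of range projections, and one finite estimate shows that the limit exists. Unital and nonunital algebras are treated together. The proof uses no theorem on disjointness preserving maps, no Jordan homomorphisms, no dilation and no bidual.
\end{abstract}

\maketitle

\section{Introduction}

A positive linear map $\varphi\colon A\to B$ between $C^*$-algebras has \emph{order zero} if $\varphi(a)\varphi(b)=0$ whenever $a,b\in A_+$ and $ab=0$. We write $M(C)$ for the multiplier algebra of $C$. The following is the main result of \cite{WZ} (Theorem~3.3 there, and Theorem~2.3 in the arXiv version).

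\begin{theorem}[Winter--Zacharias]\label{main}
Let $A$ and $B$ be $C^*$-algebras, let $\varphi\colon A\to B$ be a completely positive map of order zero, and put $C=C^*(\varphi(A))$. Then there are a positive element $h\in M(C)\cap C'$ with $\|h\|=\|\varphi\|$ and a $*$-homomorphism $\pi\colon A\to M(C)\cap\{h\}'$ such that
\[
\varphi(a)=\pi(a)h\qquad(a\in A).
\]
If $A$ is unital, then $h=\varphi(1_A)\in C$.
\end{theorem}

\subsection*{Earlier proofs}

Winter and Zacharias start from Wolff's structure theorem for disjointness preserving maps on unital algebras \cite{Wo}. They divide $\varphi$ by $\varphi(1)$ in $C^{**}$ and obtain a Jordan homomorphism, which is multiplicative by an argument with Stinespring's theorem. A separate proposition extends order zero maps to the unitization.

The factorization itself goes back in essence to Gardner. He factored maps that preserve absolute values \cite{Ga1}, and showed that these are exactly the $2$-positive order zero maps \cite{Ga2}. Sato \cite{Sa} gave another proof for $2$-positive maps. It rests on an approximate version of Choi's multiplicative domain argument, with generalized inverses in $B^{**}$.

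The most direct proof we know is that of Gardella and Thiel \cite{GT}, which covers a larger class of bounded maps. For a map as in Theorem~\ref{main}, one first checks that $\varphi$ preserves all zero products. There are then three stages (Theorem~2.2, Lemma~3.1 and Proposition~3.2 in the arXiv version of \cite{GT}), after which one constructs $h$.
\begin{enumerate}
\item[(I)] Prove the identity $\varphi(ab)\varphi(c)=\varphi(a)\varphi(bc)$. This uses $\varphi^{**}$, spectral projections in $A^{**}$ and iterated weak$^*$ limits, following \cite{Wo,CKLW}. Alternatively, one can quote the theory of zero product preserving maps in \cite{ABEV}.
\item[(II)] Prove that $\sum_j\varphi(x_j)\xi_j\mapsto\sum_j\varphi(ax_j)\xi_j$ is a well defined bounded operator $\pi(a)$, by iterating the Cauchy--Schwarz inequality.
\item[(III)] Compute inner products, using (I), to show that $\pi(a)^*=\pi(a^*)$.
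\end{enumerate}

\subsection*{What is new}

Our contribution is the proof, and specifically the estimate \eqref{key} below, which to our knowledge is new. For a positive contraction $a\in A$ we write down an average $T_n$ of $n$ projections such that
\[
\|\varphi(x)T_n-\varphi(xa)\|\le \|\varphi\|\,\|x\|/\sqrt n\qquad(x\in A).
\]
This follows in a few lines from the definition of order zero and the Schwarz inequality, and it replaces all of (I)--(III). Since $\pi(a)=\lim T_n$ is a limit of positive contractions, it is automatically well defined, bounded and self-adjoint. The identity in (I) is never needed. We also never invert $h$ or extend $\varphi$ to a larger algebra.

Several ingredients are borrowed. Defining a homomorphism through supports of images is the method of Lamperti \cite{La} and Yeadon \cite{Ye} for $L^p$-isometries, where the domain has many projections. The slicing \eqref{slice} is familiar from the Riesz representation theorem \cite[proof of Theorem~7.2]{Fo}. The relation $\pi(a)\varphi(x)=\varphi(ax)$ appears in \cite{WZ} and defines $\pi$ in \cite{GT}. The formula for $h$ is that of \cite{WZ}.

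\section{Standard facts}

We use continuous functional calculus, increasing approximate units, and the strong convergence of bounded increasing nets of positive operators. Positive maps are bounded and preserve adjoints.

Represent $C$ faithfully and nondegenerately on a Hilbert space $H$. Then $M(C)=\{T\in B(H): TC\cup CT\subseteq C\}$; see \cite[\S3.12]{Pe}. Since $C$ is the closed linear span of the finite products of elements of $\varphi(A)$, we have:
\begin{enumerate}
\item[(a)] the vectors $\varphi(x)\xi$, for $x\in A$ and $\xi\in H$, span a dense subspace of $H$;
\item[(b)] if $T\in B(H)$ and $T\varphi(A)\cup\varphi(A)T\subseteq C$, then $T\in M(C)$.
\end{enumerate}

Beyond positivity, complete positivity enters only through the Schwarz inequality
\begin{equation}\label{schwarz}
\|\varphi(y)\xi\|^2\le\|\varphi\|\,\langle\varphi(y^*y)\xi,\xi\rangle\qquad(y\in A,\ \xi\in H).
\end{equation}
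We recall why this holds without a unit. For a positive contraction $u\in A$, apply $\varphi$ entrywise to the positive matrix
$\left(\begin{smallmatrix}u^2&uy\\ y^*u&y^*y\end{smallmatrix}\right)$.
The Cauchy--Schwarz inequality for the resulting positive form gives
$|\langle\varphi(uy)\xi,\eta\rangle|^2\le\|\varphi\|\,\langle\varphi(y^*y)\xi,\xi\rangle$
for every unit vector $\eta$. Now let $u$ run through an approximate unit.

\section{Proof of Theorem \ref{main}}

\subsection*{Step 1: the estimate}

Fix a positive contraction $a\in A$ and an integer $n\ge1$. For $1\le k\le n+1$ put $e_k=f_k(a)$, where
\[
f_k(t)=\min\{1,\max\{0,\,nt-k+1\}\}.
\]
Thus $f_k$ is $0$ for $t\le (k-1)/n$, is $1$ for $t\ge k/n$, and is affine in between. Since $f_k(0)=0$, the $e_k$ are positive contractions in $A$, and
\begin{equation}\label{slice}
e_1\ge\dots\ge e_{n+1}=0,\qquad e_ke_{k+1}=e_{k+1},\qquad a=\frac1n\sum_{k=1}^n e_k.
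\end{equation}
Let $p_k$ be the projection onto $\overline{\varphi(e_k)H}=(\ker\varphi(e_k))^\perp$. The positive operators $\varphi(e_k)$ decrease with $k$, so the $p_k$ decrease too. Put
\[
T_n=\frac1n\sum_{k=1}^n p_k .
\]

We claim that, for $x\in A$ and $1\le k\le n$,
\begin{equation}\label{two}
\varphi(xe_k)(1-p_k)=0\qquad\text{and}\qquad\varphi(x-xe_k)\,p_{k+1}=0.
\end{equation}
For $y=xe_k$ we have $y^*y\le\|x\|^2e_k$, so $\varphi(y)$ vanishes on $\ker\varphi(e_k)$ by \eqref{schwarz}. For $y=x-xe_k$ we have $y^*y\,e_{k+1}=0$. As $\varphi$ has order zero, $\varphi(y^*y)$ vanishes on the range of $\varphi(e_{k+1})$, and so does $\varphi(y)$ by \eqref{schwarz}. This proves \eqref{two}.

Using the two equations in turn, we get
\[
\varphi(x)p_k-\varphi(xe_k)=\varphi(x-xe_k)\,p_k=\varphi(x-xe_k)(p_k-p_{k+1}).
\]
Average this over $k$ and apply it to a unit vector $\xi$. Since $\|x-xe_k\|\le\|x\|$ and the projections $p_k-p_{k+1}$ are mutually orthogonal, Cauchy--Schwarz gives
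\begin{equation}\label{key}
\bigl\|\bigl(\varphi(x)T_n-\varphi(xa)\bigr)\xi\bigr\|
\le\frac{\|\varphi\|\,\|x\|}{n}\sum_{k=1}^n\|(p_k-p_{k+1})\xi\|
\le\frac{\|\varphi\|\,\|x\|}{\sqrt n}.
\end{equation}

\subsection*{Step 2: the homomorphism}

Taking adjoints in \eqref{key} shows that $T_n\varphi(x)\to\varphi(ax)$ in norm for every $x\in A$. By (a), the positive contractions $T_n$ converge pointwise on a dense subspace. Hence they converge strongly to a positive operator $T$ with $T\varphi(x)=\varphi(ax)$ for all $x$.

Positive contractions span $A$. So for every $a\in A$ there is $\pi(a)\in B(H)$ with
\begin{equation}\label{left}
\pi(a)\varphi(x)=\varphi(ax)\qquad(x\in A),
\end{equation}
and $\pi(a)$ is unique by (a). Uniqueness makes $\pi$ linear and multiplicative. We have just seen that $\pi$ is positive, so it is a $*$-homomorphism. Taking adjoints in \eqref{left} gives
\begin{equation}\label{right}
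\varphi(x)\pi(a)=\varphi(xa)\qquad(a,x\in A).
\end{equation}
By (b), $\pi(A)\subseteq M(C)$.

\subsection*{Step 3: the weight}

Let $(u_\lambda)$ be an increasing approximate unit of positive contractions in $A$, with $u_\lambda=1_A$ if $A$ is unital. Let $h$ be the strong limit of the increasing net $\varphi(u_\lambda)$. Then $h\ge0$ and $\|h\|\le\|\varphi\|$, and $h=\varphi(1_A)$ in the unital case. Put $x=u_\lambda$ in \eqref{left} and \eqref{right} and pass to the limit:
\[
\pi(a)h=\varphi(a)=h\pi(a)\qquad(a\in A).
\]
Hence $\|\varphi\|\le\|h\|$. Also $h$ commutes with $\pi(A)$, so it commutes with $\varphi(A)=\pi(A)h$ and with $C$. Finally,
\[
\varphi(ab)h=h\varphi(ab)=h\pi(a)\varphi(b)=\varphi(a)\varphi(b)\in C\qquad(a,b\in A).
\]
Products span $A$, because positive elements are squares. So $h\in M(C)$ by (b). \qed

\section{Complements}

Nothing in this section is needed for Theorem~\ref{main}.

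\subsection*{A formula for $\pi$}

Let $a$ be a positive contraction, and for $0\le t\le1$ let $P(t)$ be the range projection of $\varphi((a-t)_+)$. For $t=(k-1)/n$ we have $(a-t)_+\le e_k\le n(a-t)_+$, so $p_k=P(t)$. Thus $T_n$ is a Riemann sum of the decreasing function $P$, and
\[
\pi(a)=\int_0^1P(t)\,dt
\]
as a weak integral. This is the idea behind the proof: in the formula $a=\int_0^1 1_{(t,\infty)}(a)\,dt$, replace the support of $(a-t)_+$ by the support of its image.

\subsection*{Weaker hypotheses}

The proof applies word for word to any positive order zero map that satisfies \eqref{schwarz}. In particular it covers the $2$-positive maps of \cite{Ga2,Sa}. Positivity alone is not enough, as the transpose on $M_2$ shows.

The saving over \cite{GT} does not come from our more special hypotheses. With a different choice of $p_k$, the same argument proves the substantial implication of their main result \cite[Theorem~B]{GT}, in the following form.

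\begin{theorem}[Gardella--Thiel]
Let $\varphi\colon A\to B$ be a bounded linear map between $C^*$-algebras such that, for all $a,b\in A$,
\begin{gather*}
ab=0\ \Rightarrow\ \varphi(a)\varphi(b)=0,\qquad
a^*b=0\ \Rightarrow\ \varphi(a)^*\varphi(b)=0,\\
ab^*=0\ \Rightarrow\ \varphi(a)\varphi(b)^*=0.
\end{gather*}
Put $C=C^*(\varphi(A))$. Then there are $h\in M(C)$ and a $*$-homomorphism $\pi\colon A\to M(C)$ such that $\varphi(a)=\pi(a)h=h\pi(a)$ for all $a\in A$.
\end{theorem}

\begin{proof}
Write $\psi^\dagger(x)=\psi(x^*)^*$, and let $\psi$ and $\psi'$ range over $\{\varphi,\varphi^\dagger\}$. The hypotheses say exactly that $\psi(x)\psi'(y)=0$ whenever $xy=0$. Represent $C$ as before. Then (a) and (b) hold with $\varphi(A)\cup\varphi^\dagger(A)$ in place of $\varphi(A)$.

Let $e_k$ be as in \eqref{slice}, and let $p_k$ be the projection onto the closed span of $\varphi(e_kA)H\cup\varphi^\dagger(e_kA)H$. The $p_k$ decrease, since $e_{k+1}A\subseteq e_kA$. Both equations in \eqref{two} hold for each $\psi$. The first holds because $\psi(xe_k)^*=\psi^\dagger(e_kx^*)$ has range in $p_kH$, and the second because $(x-xe_k)e_{k+1}A=0$. So \eqref{key} holds for each $\psi$, with the same $T_n$. Step~2 now gives a $*$-homomorphism $\pi\colon A\to M(C)$ with
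\[
\pi(a)\psi(x)=\psi(ax),\qquad \psi(x)\pi(a)=\psi(xa).
\]

Let $h$ be a weak operator cluster point of the bounded net $\varphi(u_\lambda)$. As in Step~3, $\pi(a)h=\varphi(a)=h\pi(a)$. It follows that $h\psi(ab)=\varphi(a)\psi(b)$ and $\psi(ab)h=\psi(a)\varphi(b)$ lie in $C$, so $h\in M(C)$.
\end{proof}

\begin{thebibliography}{CKLW}

\bibitem[ABEV]{ABEV} J. Alaminos, M. Bre\v sar, J. Extremera and A. R. Villena, \emph{Maps preserving zero products}, Studia Math. \textbf{193} (2009), 131--159.

\bibitem[CKLW]{CKLW} M. A. Chebotar, W.-F. Ke, P.-H. Lee and N.-C. Wong, \emph{Mappings preserving zero products}, Studia Math. \textbf{155} (2003), 77--94.

\bibitem[Fo]{Fo} G. B. Folland, \emph{Real Analysis}, 2nd ed., Wiley, 1999.

\bibitem[GT]{GT} E. Gardella and H. Thiel, \emph{Weighted homomorphisms between $C^*$-algebras}, Doc. Math. \textbf{30} (2025), 587--610; arXiv:2203.16702.

\bibitem[Ga1]{Ga1} L. T. Gardner, \emph{A dilation theorem for $|\cdot|$-preserving maps of $C^*$-algebras}, Proc. Amer. Math. Soc. \textbf{73} (1979), 341--345.

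\bibitem[Ga2]{Ga2} L. T. Gardner, \emph{Linear maps of $C^*$-algebras preserving the absolute value}, Proc. Amer. Math. Soc. \textbf{76} (1979), 271--278.

\bibitem[La]{La} J. Lamperti, \emph{On the isometries of certain function-spaces}, Pacific J. Math. \textbf{8} (1958), 459--466.

\bibitem[Pe]{Pe} G. K. Pedersen, \emph{$C^*$-Algebras and Their Automorphism Groups}, Academic Press, 1979.

\bibitem[Sa]{Sa} Y. Sato, \emph{$2$-positive almost order zero maps and decomposition rank}, arXiv:1908.03466.

\bibitem[WZ]{WZ} W. Winter and J. Zacharias, \emph{Completely positive maps of order zero}, M\"unster J. Math. \textbf{2} (2009), 311--324; arXiv:0903.3290.

\bibitem[Wo]{Wo} M. Wolff, \emph{Disjointness preserving operators on $C^*$-algebras}, Arch. Math. (Basel) \textbf{62} (1994), 248--253.

\bibitem[Ye]{Ye} F. J. Yeadon, \emph{Isometries of non-commutative $L^p$-spaces}, Math. Proc. Cambridge Philos. Soc. \textbf{90} (1981), 41--50.

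\end{thebibliography}

\end{document}
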